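# Exact energy distribution of relaxing carriers in the hopping regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time energy distribution of carriers that hop down a band tail at zero temperature, losing at most $\omega$ per hop. The results are proved for the microscopic model, with all correlations between hops retained. In an exponential tail of scale $\Delta$ the packet becomes a travelling wave for every $\omega/\Delta$. In the quasi-elastic limit we find its shape in closed form: a logarithmic Mittag-Leffler law, which turns into a Gumbel law at later times. Its width is of order $\Delta/\ln(\Delta/\omega)$, whereas effective-medium theory gives $\sqrt{\omega\Delta}$ and the opposite sign of the asymmetry. The packet contracts in steeper tails and spreads in flatter ones, and we obtain the rates. For a constant density of states we find the drift velocity at strong localization.

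## I. INTRODUCTION

At low temperature a carrier injected into a band tail loses energy by tunnelling to deeper localized states. The position and shape of the resulting packet are probed by time-resolved luminescence. They are hard to calculate because the disorder is frozen. A long stay on one site signals an empty neighbourhood, and the carrier meets the same neighbourhood after its next hop.

The drift $-\Delta\ln\ln t$ in an exponential tail follows from estimates of typical rates [1]. Movaghar and coworkers studied the relaxation by approximate analytic methods and by simulation [2]. Shklovskii, Fritzsche and Baranovskii observed that, for unbounded energy transfer, the density of states drops out of the problem [3].

The shape of the packet for bounded transfer was calculated by Bleibaum, Böttger, Bryksin and Samukhin [4], who combined an effective medium with an expansion in $\omega$. They found a soliton-like packet with variance of order $\omega\Delta$, first Gaussian and later skewed towards low energies. They left other densities of states as their main open question, and suggested that the packet spreads in flatter tails and contracts in steeper ones. The later extension to finite temperature [5] also rests on an effective medium. We know of no controlled calculation of the shape.

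In this paper we solve the long-time problem for the model of Ref. [4] without a closure approximation. We prove that the soliton exists, also outside the quasi-elastic regime, and we confirm the suggestion about other tails. However, the predicted shape and width are incorrect, even as $\omega/\Delta\to0$. The carriers are held by rare empty regions, which the effective medium misses.

Several ideas used below have precedents. Empty regions as traps were introduced for hopping in strong fields [6]. Aldous studied the planar tree in which each Poisson point is linked to its nearest older neighbour, and proved displacement bounds and coalescence by following the excluded area [7]. Sections III and IV extend that approach to random waiting times, bounded transfer and general densities of states. Stable and extremal laws are familiar for independent traps and for sums of random exponentials [8]. Here the frequency of the traps and their asymptotic independence have to be derived.

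## II. BASIC EQUATIONS

The sites form a Poisson process in $d$-dimensional space and in energy, with density of states $\mathcal N(\varepsilon)$. The carrier starts on a site of energy $\varepsilon_0$. It hops over a distance $R$ at rate $\nu e^{-2\alpha R}$, provided that its energy drops by less than $\omega$. Probabilities $P$ and averages $\langle\cdot\rangle$ include both the sites and the hops. The law of $\varepsilon(t)$ is thus the energy distribution function of Ref. [4]. Its variance is $\sigma^2(t)$.

We measure length in units of $1/2\alpha$ and time in units of $1/\nu$, and use the depth $u=(\varepsilon_0-\varepsilon)/\omega$. The sites $z=(x,u)$ have intensity $\lambda(u)\,dx\,du$, and we write

$$
\lambda(u)=\frac{\omega\,\mathcal N(\varepsilon_0-\omega u)}{(2\alpha)^d},\qquad m(u)=\int_u^{u+1}\lambda,\qquad M(u)=\int_u^\infty\lambda .\tag{1}
$$

Throughout, $\lambda$ is positive, nonincreasing and at most $B$. We call it *regular* if also $\lambda(u+1)\ge\lambda(u)/B$. The letters $c,C$ denote positive constants depending on $d$, $B$ and parameters held fixed. The volume of the unit ball is $V$.

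To each pair of sites with $0<u'-u<1$ we attach a clock

$$
T(z,z')=\eta_{zz'}\,e^{|x-x'|},\tag{2}
$$

where the $\eta$ are independent exponential variables of mean one. For other pairs $T=\infty$. The carrier waits for the smallest clock of its site and moves to the corresponding target. No site is visited twice, so this reproduces the hopping rates exactly.

Let $z_n=(x_n,u_n)$ be the visited sites, with $z_0=(0,0)$, and let $\tau_n$ be the waiting times. The depth $U(t)$ at time $t$ obeys

$$
U(t)>u\iff \mathcal T(u)\equiv\sum_{u_n\le u}\tau_n\le t .\tag{3}
$$

A site placed at depth $u$ has no clock below $s$ with probability $e^{-h(u,s)}$, where

$$
h(u,s)=m(u)\Phi(s),\qquad \Phi(s)=\int dx\,\big[1-e^{-se^{-|x|}}\big]=V\big\langle(\ln s-\ln\eta)_+^d\big\rangle .\tag{4}
$$

The last form shows that $\Phi$ is convex in $\ln s$ and that $\Phi\ge c(\ln_+s)^d$. For large $s$, $\Phi\simeq V\ln^ds$ and $d\ln\Phi/d\ln s\simeq d/\ln s$. Here $\simeq$ means that the ratio tends to one.

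We use the marking and thinning properties of Poisson processes and the Mecke formula [9]. The latter states that $\langle\sum_{z\in\Xi}f(z,\Xi)\rangle=\int\langle f(z,\Xi\cup\{z\})\rangle\lambda\,dz$ for a Poisson process $\Xi$ of intensity $\lambda$ and any $f\ge0$.

## III. CONFIGURATION AVERAGE

Given the history $\mathcal H_n=(z_0,\tau_0,\dots,\tau_{n-1},z_n)$, the sites $z=(x,v)$ with $v>u_n$ form a Poisson process of intensity $\lambda(v)\psi_n(z)$, where

$$
\psi_n(z)=\prod_{i<n}P[T(z_i,z)>\tau_i]\tag{5}
$$

with $z_i,\tau_i$ held fixed. This follows by induction. Mark the sites by their clocks from $z_n$. Given the smallest mark $\tau_n$ and its site, the other marked sites are Poisson, restricted to marks above $\tau_n$.

The memory of the walk is described by

$$
K_n=\int_{v>u_n}\lambda(1-\psi_{n+1})\,dz,\qquad E_n=\int_{v>u_n}\lambda(\psi_n-\psi_{n+1})\,dz,\qquad \theta_n=\frac1{m(u_n)}\int_{u_{n+1}}^{u_n+1}\lambda .\tag{6}
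$$

The quantity $E_n$ is the cumulative intensity of the clocks of $z_n$, evaluated at the first of them. Given $\mathcal H_n$ it is therefore exponential with mean one.

Given $\mathcal H_n$, $\tau_n$ and $x_{n+1}$, the depth $u_{n+1}$ has a density proportional to $\lambda(v)\psi_n(x_{n+1},v)$ on $(u_n,u_n+1)$. For $\psi_n=1$ this would make $\theta_n$ uniform on $(0,1)$. In fact $\psi_n\le1$, and $\psi_n$ is nondecreasing in $v>u_n$, because its $i$th factor jumps to one at $v=u_i+1$. Hence

$$
P(\tau_n>s\,|\,\mathcal H_n)\ge e^{-h(u_n,s)},\qquad P(\theta_n>r\,|\,\mathcal H_n,\tau_n)\le1-r .\tag{7}
$$

Along every trajectory,

$$
h(u_n,\tau_n)\le K_n,\qquad K_{n+1}\le\theta_nK_n+E_{n+1},\qquad K_n\le\sum_{i\le n,\;u_i>u_n-1}E_i .\tag{8}
$$

The first inequality keeps only the last factor of $\psi_{n+1}$. For the second, $\int(1-\psi_{n+1})dx$ is nonincreasing in $v>u_n$ and vanishes beyond $u_n+1$. Thus at most a fraction $\theta_n$ of $K_n$ lies beyond $u_{n+1}$. The third follows from $1-\psi_{n+1}=\sum_{i\le n}(\psi_i-\psi_{i+1})$.

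Put $\chi(u)=\int_0^u\lambda/m$, so that

$$
-\frac{d\ln m}{d\chi}=1-\frac{\lambda(u+1)}{\lambda(u)}\in[0,1].\tag{9}
$$

A *layer* is a depth interval of $\chi$-length at most one. Let $R_n=1+\ln_+\tau_n+|x_{n+1}-x_n|$. Appendix A shows that, for every layer $I$, every $u\in I$ and every $p\ge1$,

$$
\Big\|\sum_{u_n\in I}(1+K_n)\Big\|_p\le C_p,\qquad \Big\|\sum_{u_n\in I}R_n\Big\|_p\le C_p\,m(u)^{-1/d},\tag{10}
$$

where $\|X\|_p=\langle|X|^p\rangle^{1/p}$. Sums of $R_n$ control both distance and time, since $\ln\sum\tau_n\le\sum R_n$.

Let $\mathcal G_b$ be the history up to the arrival at the first site deeper than $b$. It is trivial for $b<0$. If $(b,b+1]$ has bounded $\chi$-length, as it does for regular $\lambda$, then (10) also holds conditionally on $\mathcal G_b$ for layers deeper than $b+1$.

The proofs of (7)–(10) apply unchanged to two auxiliary models. In one, $\lambda$ is set to zero beyond some depth. In the other, $\eta\equiv1$, so that the carrier always takes the nearest accessible site.

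## IV. THE SCALING LIMIT

Let $\Xi$ be a Poisson process of points $(X,g)$ in $\mathbb R^d\times(0,\infty)$ with intensity $dX\,dg/V$. We call $g$ the mark. Fix $0\le q<1$, and link each point to the spatially nearest point with mark in $(qg,g)$. Let $\Pi_G$ be the path of links from an added point $(0,G)$.

Appendix B shows that $\Pi_G$ converges as $G\to\infty$ to a doubly infinite path $(X_j,g_j)$, which we call the *trunk*. As $j\to-\infty$ we have $X_j\to0$ and $g_j\to\infty$. The link lengths $\ell_j=|X_{j+1}-X_j|$ satisfy

$$
\Big\langle\sum_{g_j\ge G}\ell_j\Big\rangle\le CG^{-1/d},\tag{11}
$$

and there is a first $j$ with $\ell_j>1$. We denote its mark $g_j$ by $Z_q$. The law of $Z_q$ depends only on $q$ and $d$. It has a density, because the marks of $\Xi$ avoid any given null set.

Real carriers follow the trunk in the following sense. Consider a sequence of hopping systems. Divide lengths by $L\to\infty$ and replace the depth by a decreasing coordinate $g$. Let the carrier start at the spatial origin with a mark tending to infinity, and suppose that:

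- (a) below a mark tending to infinity, the sites are the points of $\Xi$;
- (b) a site of mark $g$ can reach the marks in $(q'g,g)$, where $q'\to q$ for each $g$;
- (c) for every $G$, the sum of $R_n/L$ over visited sites of mark at least $G$ has mean at most $CG^{-1/d}$ in the limit.

*Then, with probability tending to one, the carrier visits exactly the trunk points in any given compact interval of marks. At these points $L^{-1}\ln\tau\to\ell_j$ in probability.* This is also proved in Appendix B.

## V. THE TRAPPING RATE

When $\lambda$ varies slowly, the carrier makes many hops before it is stopped, and we need the frequency of long stays. Let $\lambda$ be regular. Let $J(u,s)\,du$ be the mean number of visited sites $z_n$, $n\ge1$, with depth in $du$ and $\tau_n>s$. The mean may be conditioned on any $\mathcal G_b$ with $b\le u-3$. With $h=h(u,s)$,

$$
J\le C(1+h)e^{-h},\tag{12}
$$

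$$
J=[c_d+o(1)]\,\lambda(u)\Phi(s)\,e^{-h}\qquad(h\to\infty,\ u\ge3).\tag{13}
$$

The constant $c_d$ is geometric. Take the trunk for $q=0$ and an independent point $\xi$, uniform in the unit ball. Stop at the first $j$ for which

$$
\ell_j>\min\big(|X_j-\xi|,\;1-|X_j-\xi|\big).\tag{14}
$$

Then $c_d$ is the probability that $|X_j-\xi|<1/2$. It is positive. Indeed, choose $j$ with $\sum_{i\le j}\ell_i<1/8$. Every $\xi$ within $\ell_j$ of $X_j$ then gives this outcome.

The prefactor in (13) is of order $h$, although the number of hops per unit depth is of order one. The reason is that a trap lies above an empty cylinder of radius $\ln s$. Carriers arriving anywhere above this cylinder are blocked by it, and a fraction $c_d$ of them is funnelled into the trap.

Traps do not cluster along the path. Let $I=(k,k+l]$ with $l$ fixed, and suppose that $h(\cdot,s)$ varies by at most one on $I$. The number $N_I$ of visited sites in $I$ with $\tau_n>s$ satisfies

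$$
\big\langle(N_I-1)_+\,\big|\,\mathcal G_{k-3}\big\rangle=o(he^{-h})\qquad(h\to\infty).\tag{15}
$$

Equations (12), (13) and (15) are uniform in the history and in $\lambda$ at fixed $B$. They are proved in Appendix C.

## VI. CONSTANT DENSITY OF STATES

Let $\lambda$ be constant and $d\ge2$. The typical hopping length is $\rho=(V\lambda)^{-1/d}$.

*Almost surely, all limit points of $t/U(t)$ as $t\to\infty$ equal $[1+o(1)]\bar\tau$. The error is bounded by a deterministic quantity that vanishes as $\rho\to\infty$, and*

$$
\bar\tau=c_d\int_0^\infty ds\,\lambda\Phi(s)\,e^{-\lambda\Phi(s)},\qquad \ln\bar\tau\simeq(d-1)\Big(\frac\rho d\Big)^{d/(d-1)} .\tag{16}
$$

The second formula follows by Laplace's method from the maximum of $\ln s-(\ln s/\rho)^d$.

For the first, let $D_k$ be the time spent in $(k,k+1]$. Its mean given $\mathcal G_{k-3}$ is $\int_k^{k+1}du\int_0^\infty J\,ds$. By (12), any bounded range of $h$ contributes at most $e^{C\rho}=o(\bar\tau)$. Hence, by (13), this mean is $[1+o(1)]\bar\tau$.

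By (8), $D_k\le N\exp(C\rho S^{1/d})$, where $N$ counts the visited sites in $(k-1,k+1]$ and $S$ is the sum of their $E_n$. For $d\ge2$, Eq. (A2) bounds $\langle D_k^2\rangle$ uniformly in $k$. We apply the strong law for martingale differences of bounded variance to each residue class of $k$ modulo 4. This gives the claim for $\mathcal T(u)/u$, and (3) transfers it to $t/U(t)$.

In three dimensions the logarithm of the drift velocity is therefore asymptotic to $-2(\rho/3)^{3/2}$. The effective-medium exponent [4] is linear in $\rho$.

## VII. DECAYING DENSITY OF STATES

In this section $L=\ln t$.

### A. Form of the distribution for large times

*Suppose that $\lambda(u+1)/\lambda(u)\to q<1$ as $u\to\infty$. Then, as $t\to\infty$,*

$$
Z(t)\equiv VL^dM\big(U(t)\big)\longrightarrow Z_q\tag{17}
$$

*in distribution, and all moments of $\ln Z(t)$ converge.*

To prove this, use the mark $g=VL^dM(u)$. Condition (a) holds exactly, and (b) holds because $M(u+1)/M(u)\to q$. By (9), $m$ eventually decreases geometrically from layer to layer, and $m/M\to1-q$. Summing (10) over layers gives

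$$
\Big\|\sum_{g(u_n)\ge G}R_n\Big\|_p\le C_pLG^{-1/d},\tag{18}
$$

which includes (c).

By (18), the time spent at marks above $G$ is less than $t^{1/2}$, except with probability $CG^{-1/d}$. Afterwards the carrier follows the trunk, with waiting times $t^{\ell_j+o(1)}$. Almost surely no $\ell_j$ equals one. At time $t$ the carrier therefore sits on the first trunk point with $\ell_j>1$, with probability tending to one as $t\to\infty$ and then $G\to\infty$. This proves (17).

For the moments, (3) and (18) give $P[Z(t)\ge G]\le CG^{-1/d}$. For $g<1$, consider the first visited site of mark below $g^{1/2}$. If $Z(t)<g$, then one of three things has happened:

- This site has $\tau\le t$. By (7), the probability is at most $Cg^{1/2}$.
- It lies farther than $Lg^{-3/(4d)}$ from the origin. By (18), the probability is at most $Cg^{1/(4d)}$.
- Some site within that distance has mark below $g$. The probability is at most $g^{1/4}$.

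Both tails of $\ln Z(t)$ are thus exponentially bounded, uniformly in large $t$, and the moments converge.

For the exponential tail $\mathcal N=\mathcal N_0e^{d\varepsilon/\Delta}$ we have $q=e^{-d\omega/\Delta}$. In the original units, (17) reads

$$
\varepsilon(t)+\Delta\ln\ln\nu t\;\longrightarrow\;\frac\Delta d\,\ln\frac{d\,(2\alpha)^dZ_q}{V\mathcal N_0\Delta}.\tag{19}
$$

The packet is a travelling wave of finite, nonzero width for every $\omega/\Delta$. Its shape does not depend on $\varepsilon_0$, $\alpha$, $\nu$ or $\mathcal N_0$.

### B. The quasi-elastic limit

Let $\kappa=-\lambda'/\lambda>0$, and assume

$$
\kappa(0)\le\ln B,\qquad 0\le(1/\kappa)'\le B .\tag{20}
$$

Such densities are regular. They include exponential, stretched exponential and power-law tails. Define a centre $u_*$ and a width $w$ by

$$
h(u_*,t)=\ln\frac{c_d}{\kappa_*}\equiv h_*,\qquad \kappa_*=\kappa(u_*),\qquad w=\frac1{\kappa_*h_*}.\tag{21}
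$$

We allow $\lambda$ to vary with $t$ at fixed $B$, and consider any limit in which

$$
\kappa_*\to0,\qquad u_*/w\to\infty,\qquad d\,h_*/L\to a\in[0,1).\tag{22}
$$

The first condition is quasi-elasticity, and it implies $h_*,w,t\to\infty$. The second says that the packet has left its starting point.

*Under (20) and (22), $Y(t)=[U(t)-u_*]/w$ converges, in distribution and with all moments, to the variable $Y$ determined by*

$$
\langle e^{pY}\rangle=\frac{\Gamma(1+p)}{\Gamma(1+ap)\,\Gamma(1-a)^p},\qquad p\ge0 .\tag{23}
$$

*For $a=0$ this is the Gumbel law $P(Y>y)=\exp(-e^y)$.*

To derive this, put $u=u_*+wy$ and $s=rt$, with $y$ and $\ln r$ bounded. Since $w=o(1/\kappa_*)$, Eq. (20) gives $\kappa\simeq\kappa_*$ and $\lambda\simeq m$ in this range. Hence

$$
h(u,rt)=h_*-y+a\ln r+o(1).
$$

By (21), $c_dh_*e^{-h_*}=1/w$. Equation (13) therefore becomes

$$
J(u,rt)\,du=[1+o(1)]\,e^y\,r^{-a}\,dy .\tag{24}
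$$

Appendix D shows that these traps contribute independently and that all other sites are negligible. The result is, for every $\mu>0$,

$$
\big\langle e^{-\mu\mathcal T(u_*+wy)/t}\big\rangle\to\exp\big[-\Gamma(1-a)\,e^y\mu^a\big].\tag{25}
$$

For $a=0$ the right side does not depend on $\mu$. Then $\mathcal T/t$ concentrates at $0$ and $\infty$, with weight $\exp(-e^y)$ at $0$, and (3) gives the Gumbel law.

For $a>0$, let $S_a$ be the positive stable variable with Laplace transform $e^{-\mu^a}$. Equations (3) and (25) show that $e^Y$ has the law of $S_a^{-a}/\Gamma(1-a)$. The Mittag-Leffler moments $\langle S_a^{-ap}\rangle=\Gamma(1+p)/\Gamma(1+ap)$ yield (23). Convergence of the moments is proved in Appendix D.

For the exponential tail, $\kappa=d\omega/\Delta$ and $h_*=\ln(c_d\Delta/d\omega)$. In the original units,

$$
\varepsilon(t)=\varepsilon_*-\frac{\Delta}{d\,h_*}\,[Y(t)+o(1)],\qquad \omega\,\mathcal N(\varepsilon_*)\,\Phi(\nu t)=(2\alpha)^dh_*,\qquad a=\lim\frac{d\ln(\Delta/\omega)}{\ln\nu t}.\tag{26}
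$$

Here we replaced $m$ by $\lambda$, which shifts $u_*$ by at most one. The second and third cumulants of $Y$ are $(\pi^2/6)(1-a^2)$ and $-2\zeta(3)(1-a^3)$. The variance and the coefficient of asymmetry of the energy are therefore

$$
\sigma^2\simeq\frac{\pi^2}{6}\,\frac{(1-a^2)\,\Delta^2}{d^2\ln^2(\Delta/\omega)},\qquad
\frac{\langle(\varepsilon-\langle\varepsilon\rangle)^3\rangle}{\sigma^3}\to\frac{12\sqrt6\,\zeta(3)}{\pi^3}\,\frac{1-a^3}{(1-a^2)^{3/2}} .\tag{27}
$$

Neither depends on $c_d$. Taking $t\to\infty$ first, we see that the wave (19) acquires the Gumbel shape as $\omega/\Delta\to0$.

Reference [4] predicts a Gaussian for $\ln\nu t\ll\sqrt{\Delta/\omega}$, followed by a form with asymmetry $-0.63$ up to $\ln\nu t\sim\Delta/\omega$. Both have variance of order $\omega\Delta$. Once the packet has left its starting point, Eq. (27) applies for $\ln\nu t\ge(d+\delta)\ln(\Delta/\omega)$, with any fixed $\delta>0$. This covers the second range and all but a logarithmic part of the first.

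The true variance is larger by a factor of order $\Delta/[\omega\ln^2(\Delta/\omega)]$. The true asymmetry is positive, and equals $1.14$ for $a=0$. The long tail of the packet lies at high energies and consists of carriers that were trapped early.

### C. Other densities of states

We now fix $\lambda$ and let $t\to\infty$.

*If $\kappa(u)\to\infty$, then $\sigma(t)\to0$.* Here (17) holds with $q=0$. Put $F=-\ln M$ and define $u_t$ by $F(u_t)=\ln(VL^d)$, so that

$$
F(U(t))-F(u_t)=-\ln Z(t).\tag{28}
$$

The slope $F'=\lambda/M$ is bounded away from zero and tends to infinity. Thus $U(t)-u_t$ is bounded by $C|\ln Z(t)|$ and tends to zero in probability. It therefore tends to zero in mean square.

*If (20) holds and $\kappa(u)\to0$, then the packet takes the Gumbel form. Its width $\sigma\simeq\pi\omega w/\sqrt6$ diverges, but no faster than a power of $\ln t$.* Indeed, $u_*\to\infty$, and (20) gives $u_*\kappa_*\ge c$. It also gives

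$$
\ln[\kappa(0)/\kappa_*]\le B\ln[\lambda(0)/\lambda(u_*)]\le C\ln L ,
$$

because $\lambda(u_*)\ge h_*/\Phi(t)$. Hence (22) holds with $a=0$, and $w\le L^C$.

As an example, let $\mathcal N\propto\exp(-|\varepsilon/\Delta|^\beta)$ and $\varepsilon_0<0$. The packet lies at $|\varepsilon/\Delta|^\beta\simeq d\ln\ln\nu t$, and

$$
\sigma(t)\simeq\Delta\,(d\ln\ln\nu t)^{1/\beta-1}\times
\begin{cases}
\beta^{-1}\sqrt{\operatorname{Var}\ln Z_0}, & \beta>1,\\[4pt]
\sqrt{\operatorname{Var}\ln Z_q},\quad q=e^{-\omega/\Delta}, & \beta=1,\\[4pt]
\dfrac{\pi}{\sqrt6\,(1-\beta)\ln\ln\ln\nu t}, & 0<\beta<1 .
\end{cases}\tag{29}
$$

The first line follows by linearizing (28), using $F'\simeq\kappa$. The variance converges because $F$ is convex and $F(u_t)-F(0)\ge cu_t\kappa(u_t)$, which gives $\kappa(u_t)|U(t)-u_t|\le C|\ln Z(t)|$. The second line follows from (17), and the third from $\sigma\simeq\pi\omega w/\sqrt6$. In a Gaussian tail, for instance, the width decreases as $(\ln\ln\nu t)^{-1/2}$.

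## VIII. CONCLUSIONS

For the tails considered, the long-time shape of the packet is fixed by one number, the limit $q$ of $\mathcal N(\varepsilon-\omega)/\mathcal N(\varepsilon)$. For $q<1$ it is given by (17), and for $q=1$ it is the Gumbel law. This answers the question raised in Ref. [4]. Equations (23) and (27) replace the effective-medium packet, and (16) replaces the effective-medium velocity.

All of these are limit statements, and we have not estimated rates of convergence. Since $h_*$ is only logarithmically large, corrections to (27) may be substantial at moderate $\Delta/\omega$. The law of $Z_q$ and the constant $c_d$ are given by constructions, not by closed formulas. We have not treated the early stage $a\ge1$, the fluctuations in a constant density of states, or finite temperatures.

## APPENDIX A: BOUNDS ON THE MEMORY

Write $\chi_n=\chi(u_n)$. For $u_n<v<u_n+1$ we have $\int_v^{u_n+1}\lambda\le m(v)\le m(u_n)$. Integrating $\lambda/m$ from $u_n$ to $u_{n+1}$ gives

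$$
1-\theta_n\le\chi_{n+1}-\chi_n\le-\ln\theta_n .\tag{A1}
$$

Let $N$ count the visited sites in an interval of $\chi$-length $l$, and let $S$ be the sum of their $E_n$. By (7) and (A1), the increments of $\chi_n$ dominate independent uniform variables, so $P(N>j)\le l^j/j!$. For $0<\gamma<1$ and $1<r<1/\gamma$, Hölder's inequality yields

$$
\langle (1+N)^pe^{\gamma S}\rangle\le\sum_{j\ge0}(1+j)^p(1-\gamma r)^{-j/r}P(N=j)^{1-1/r}\le C .\tag{A2}
$$

This also holds given the history up to the arrival at the first site in or beyond the interval.

Iterating the second inequality of (8) and using (A1), we get

$$
K_n\le\sum_{i\le n}E_i\,e^{-(\chi_n-\chi_i)} .
$$

Let $S_k$ be the sum of the $E_i$ in the $k$th unit layer preceding $I$, with $S_0$ referring to $I$ itself. Then $\sum_{u_n\in I}K_n\le N\sum_ke^{1-k}S_k$. The Minkowski and Cauchy–Schwarz inequalities, together with (A2), give the first bound in (10).

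For the conditional version, start the iteration at the first site deeper than $b+1$. By the third inequality of (8), its $K_n$ is at most its own $E_n$ plus the sum $S$ for $(b,b+1]$. Both have bounded moments given $\mathcal G_b$.

For the second bound, (8) gives $\ln_+\tau_n\le C[K_n/m(u_n)]^{1/d}$. By (9), $m$ varies by at most a factor $e$ in a layer. It remains to control

$$
\zeta_n=\big(|x_{n+1}-x_n|-2\ln_+\tau_n\big)_+ .
$$

If $\zeta_n>y$, some site at a distance $r$ has a clock below $e^{(r-y)/2}$. Given $\mathcal H_n$, the mean number of such sites is at most $B\int e^{-(|x|+y)/2}dx=Ce^{-y/2}$. For $\eta\equiv1$ simply $\zeta_n=0$. Hence

$$
\Big\|\sum_{u_n\in I}\zeta_n\Big\|_p\le C\sum_jP(N>j)^{1/(2p)}\le C .
$$

Since $R_n\le1+3\ln_+\tau_n+\zeta_n$ and $m\le B$, the second bound follows.

## APPENDIX B: CONSTRUCTION OF THE TRUNK

### 1. Confinement

The linked process is invariant in law under $(X,g)\to(r^{-1/d}X,rg)$. Its paths are the walks with $\eta\equiv1$, for $\lambda\propto q^u$ if $q>0$, and for a constant $\lambda$ cut off at depth one if $q=0$. Equations (9) and (10) therefore give (11) for each $\Pi_{G'}$ with $G'\ge G$. They also show that the marks along a path tend to zero.

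Define the box

$$
\mathcal B(A,G)=\{|X|\le AG^{-1/d},\ G/A\le g<G\}.
$$

*The first point of $\Pi_{G'}$ with mark below $G$ lies in this box, except with probability $C/A'$, where $A'=A^{1/(d+1)}$.* Indeed, it lies within $A'G^{-1/d}$ of the origin except with probability $C/A'$. That ball contains a mark below $G/A$ with probability at most $A'^d/A=1/A'$.

### 2. Coalescence

We show that any two paths merge almost surely. By the Mecke formula it suffices to treat two fixed starting points.

Let $\mathcal F_G$ be generated by the points of mark at least $G$, and let $\mathcal D$ be the open ball $|X|<AG^{-1/d}$. Let $\mathcal S$ be the set of points in $\mathcal D$ with marks in $[G,QG)$. Here $Q=1/q$ if $q>0$, and $Q=A$ if $q=0$.

Let $\mathcal E_G\in\mathcal F_G$ be the event that both paths, built only from points of mark at least $G$, reach $\mathcal S$ without leaving $\mathcal D$. It occurs whenever the true paths do so. The confinement estimates at level $QG$ give $\liminf_{G\to0}P(\mathcal E_G)\ge1-C/A'$.

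Call a point *new* if it lies in $3\mathcal D$ and has mark below $G$. Let $\mathcal E'_G$ be the event that all new points lie in $\mathcal D\times(qG,G)$ and that each point of $\mathcal S$ is linked to a new point. Then $\pi_G=P(\mathcal E'_G|\mathcal F_G)$ is almost surely positive. It suffices to have one new point very near each point of $\mathcal S$, with mark just below $G$, and no others. By scaling, the law of $\pi_G$ does not depend on $G$.

On $\mathcal E_G\cap\mathcal E'_G$ each true path reaches a new point. Either it passes through $\mathcal S$, or it departs earlier from the restricted path by a shorter link, whose end must be new. Each new point can reach all new points of smaller mark, and these are nearer than any point outside $3\mathcal D$. Both paths therefore arrive at the new point of smallest mark. Thus

$$
P(\text{merge}\,|\,\mathcal F_G)\ge\pi_G\mathbf 1_{\mathcal E_G}.
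$$

By martingale convergence, the left side tends to the indicator of merging as $G\to0$. Hence $P(\text{merge})\ge1-C/A'-P(\pi_1<\delta)$ for every $\delta>0$. Let $\delta\to0$ and then $A\to\infty$.

### 3. The limit

The finitely many paths from $\mathcal B(A,1)$ merge at a positive mark. By scaling, all paths from $\mathcal B(A,G)$ merge above any fixed mark $g$, with probability tending to one as $G\to\infty$. By confinement, $\Pi_{G'}$ and $\Pi_{G''}$ then coincide below $g$ with probability tending to one as $G',G''\to\infty$.

This defines the trunk. Fatou's lemma gives (11). The confinement estimate passes to the limit and gives $g_j\to\infty$ and $X_j\to0$ as $j\to-\infty$. By (7), the first point with mark below $g$ has a link of length at most one with probability at most $g$. So some link is longer than one, and by (11) there is a first such link.

Now assume (a)–(c). The carrier chooses the accessible target that minimizes $|X-X'|+L^{-1}\ln\eta$. At a fixed point of $\Xi$ the nearest accessible target is unique, and no ratio of marks equals $q$. The number of smaller marks within distance $r$ grows only polynomially in $r$. Hence the carrier uses the link with probability tending to one, and $L^{-1}\ln\tau$ tends to its length.

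This holds simultaneously at the finitely many points on paths from $\mathcal B(A,G)$ down to a given mark. By (c), the confinement argument applies to the carrier, which thus enters $\mathcal B(A,G)$ except with probability $C/A'+o(1)$. Letting $L$, $G$ and $A$ tend to infinity, in this order, proves the statement of Sec. IV.

## APPENDIX C: DERIVATION OF THE TRAPPING RATE

It suffices to condition on $\mathcal G_{u-3}$. By the Mecke formula and thinning,

$$
J(u,s)=\lambda(u)\,e^{-h}\int dx\,P_x .\tag{C1}
$$

Here $P_x$ is the probability of visiting $z=(x,u)$ in a modified system, in which $z$ is inserted and all $z'$ with $T(z,z')\le s$ are deleted. The modification does not affect hops from depths up to $u-1$.

### 1. Upper bound

Let $z^+$ be the first site deeper than $u$ on the unmodified walk. The modified walk can visit $z$ only if a clock to $z$ beats some $\tau_n$, or if $z^+$ is deleted. Hence

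$$
P_x\le\Big\langle\sum_{u-1<u_n<u}\big[1-e^{-\tau_ne^{-|x-x_n|}}\big]+\big[1-e^{-se^{-|x-x^+|}}\big]\Big\rangle .\tag{C2}
$$

The first term integrates to $\langle\sum\Phi(\tau_n)\rangle\le C/m(u)$, by (8) and (10). The second integrates to $\Phi(s)$. Since $\lambda\le Bm$, this proves (12).

### 2. Asymptotics

Take any sequence of systems and histories with $h\to\infty$. Then $L\equiv\ln s\to\infty$. Let $z^-$ be the first visited site deeper than $u-2$. It is independent of the sites deeper than $u-1$. Write $x=x^-+L\xi$.

The region $|\xi|>1$ contributes $o(\Phi)$ to $\int P_x\,dx$. For the first term of (C2) this holds because $1/m=\Phi/h$. For the second, (10) gives $\langle|x^+-x^-|\rangle\le Cm^{-1/d}=o(L)$. The fraction of its integral lying in this region therefore tends to zero in probability, and it is bounded by one.

Now fix $0<|\xi|<1$. Consider the walk from $z^-$ in the *truncated* system, in which all sites deeper than $u$ are removed. The modified walk follows it until it hops to $z$ or to a surviving site deeper than $u$.

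Use the mark $g=VL^d\int_v^u\lambda$ for depth $v$. The marks in $(u-1,u)$ extend at least to $[1+o(1)]h$, so (a) and (b) hold with $q=0$. The interval $(u-2,u-1]$ contains boundedly many layers, and beyond it the truncated $m$ decreases geometrically from layer to layer. Thus (10) gives (c), and the truncated walk follows the trunk.

Consider one of its sites at rescaled distance $r<1$ from $\xi$. Its rate to $z$, if $z$ is accessible, is $e^{-Lr}$. The surviving deep sites are independent of the truncated system and have intensity $\lambda\exp(-se^{-|x'-x|})$. Splitting space at $|x'-x|=L-2\ln L$ shows that the mean total rate to them is at most

$$
Ce^{-L^2}+CL^{d+1}e^{-L(1-r)} .\tag{C3}
$$

Conversely, a site of fixed mark has depth $u-o(1)$, so it can reach all depths in $(u,u+\frac12)$. Take a ball of rescaled radius $\delta$, centred at distance $1+2\delta$ from $\xi$ in the direction of the site. At these depths it contains a Poisson number of survivors, with mean at least $c\delta^dh\to\infty$.

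Therefore, at the trunk point $X_j$, the values of $L^{-1}\ln T$ for the three competing moves converge in probability to

$$
\ell_j\ \ (\text{along the trunk}),\qquad |X_j-\xi|\ \ (\text{to }z),\qquad 1-|X_j-\xi|\ \ (\text{past }z).
$$

It remains to exclude a departure at large marks. Choose $2\delta<\min(|\xi|,1-|\xi|)$. Except with probability $CG^{-1/d}/\delta$, the sum of $R_n$ over marks at least $G$ is below $\delta L$. There are then at most $\delta L$ such sites. All lie within $\delta L$ of $x^-$ and have $\tau_n\le e^{\delta L}$. By (C3), the probability of a departure from any of them is at most

$$
e^{\delta L+o(L)}\big[e^{-(|\xi|-\delta)L}+e^{-(1-|\xi|-\delta)L}\big]\to0 .
$$

By (11), the rule (14) likewise does not stop at these marks, except with probability $CG^{-1/d}/\delta$.

For almost every $\xi$, ties between the three values have probability zero. Letting $G\to\infty$, we find that the probability of visiting $z$ converges to the probability that (14) stops with $|X_j-\xi|<1/2$. Bounded convergence gives $\int P_x\,dx\simeq c_dVL^d\simeq c_d\Phi(s)$, which is (13).

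### 3. Absence of clustering

The number $(N_I-1)_+$ counts the traps in $I$ that are followed by another trap in $I$. Put $h=h(k,s)$ and fix $0<\delta<1$.

Apply (A2) to $(k-1,k+l]$ with $\gamma(1+\delta)>1$. By the third inequality of (8), the mean number of visited sites in $I$ with $K_n>(1+\delta)h$ is $o(e^{-h})$.

Now take a trap with $K_n\le(1+\delta)h$. By (8), a later trap in $I$ requires

$$
h-1\le\theta_n(1+\delta)h+S',
$$

where $S'$ is the sum of the later $E_i$ in $I$. Thus either $\theta_n>(1-\delta)/(1+\delta)$ or $S'\ge\delta h-1$. Given $\mathcal H_n$ and $\tau_n$, this has probability at most $2\delta+o(1)$, by (7) and (A2). The mean number of traps is $O(he^{-h})$ by (12). Letting $\delta\to0$ proves (15).

## APPENDIX D: THE DISTRIBUTION IN THE QUASI-ELASTIC LIMIT

### 1. Short stays and early sites

Put $a'=(1-a)/2$ and fix $y_0\ge0$. We claim that, for $y\le y_0$, $u=u_*+wy\ge0$, $\delta\le1$ and large $t$,

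$$
\frac1t\Big\langle\sum_{u_n\le u}\min(\tau_n,\delta t)\Big\rangle\le C\delta^{a'}e^{-c|y|}+t^{-a'/2}.\tag{D1}
$$

The left side equals $t^{-1}\int_0^{\delta t}\Lambda(s)\,ds$, where $\Lambda(s)$ is the mean number of visited sites with $u_n\le u$ and $\tau_n>s$.

For $v\le u_*+wy_0$, Eq. (20) gives $-m'(v)/m(v)\ge\kappa(v+1)\ge\kappa_*/2$. Since $m(u_*)\ge cL^{-d}$, it follows that

$$
u_*\le C\kappa_*^{-1}\ln L\le t^{a+o(1)} .\tag{D2}
$$

For $s\le t^{a'}$ we use $\Lambda\le C(1+u)$, which follows from (10). This range contributes at most $t^{a'-1+a+o(1)}\le t^{-a'/2}$.

For $t^{a'}\le s=rt\le t$ we have $ch_*\le h(u_*,s)\le h_*$. Integrating (12) with $-\partial_vh\ge\kappa_*h/2$, and adding the initial site, gives

$$
\Lambda(s)\le C\kappa_*^{-1}e^{-h(u,s)}\le Ce^{h_*-h(u,s)} .
$$

The bounds on $m'/m$ also give $h(u,s)\ge h(u_*,s)+c|y|-C$. Convexity of $\Phi$ in $\ln s$, with $a<1-a'$, gives $h(u_*,rt)\ge h_*+(1-a')\ln r$. Hence $\Lambda\le Cr^{a'-1}e^{-c|y|}$, and integration over $r<\delta$ proves (D1).

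### 2. The Laplace transform

First keep only the sites with $\tau_n>\delta t$ and rescaled depth in $(y_1,y]$. Divide this range into blocks of fixed length $l$ in $u$, separated by gaps of length 3.

Consider a block $I=(k,k+l]$ at rescaled depth $y'$. The quantities $1-e^{-\mu\sum\tau_n/t}$ and $\sum(1-e^{-\mu\tau_n/t})$, with sums over the retained sites of $I$, differ by at most $(N_I-1)_+$. Equations (15) and (24) therefore give, uniformly in the history,

$$
\big\langle e^{-\mu\sum\tau_n/t}\,\big|\,\mathcal G_{k-3}\big\rangle=1-[1+o(1)]\,\frac lw\,e^{y'}W_\delta,
$$

$$
W_\delta=(1-e^{-\mu\delta})\delta^{-a}+\int_\delta^\infty\mu e^{-\mu r}r^{-a}dr .
$$

Large $r$ is controlled because $J$ decreases with $s$.

The contributions of all earlier blocks are determined by $\mathcal G_{k-3}$. By successive conditioning, the joint transform therefore tends to

$$
\exp\Big[-\frac l{l+3}\,W_\delta\,(e^y-e^{y_1})\Big].
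$$

By (24), the gaps contain a retained site with probability $O(1/l)+o(1)$. We let $l\to\infty$, then $\delta\to0$, then $y_1\to-\infty$. Equation (D1) removes the short stays. With $\delta=1$ it also removes the sites before $y_1$. Since $W_\delta\to\Gamma(1-a)\mu^a$, we obtain (25).

### 3. Moments

For $y\le0$, Eqs. (3) and (D1) give

$$
P[Y(t)\le y]\le Ce^{-c|y|}+t^{-a'/2}.
$$

By (D2), $Y(t)\ge-u_*/w\ge-CL\ln L$ always. The last term thus contributes nothing to any moment in the limit.

For the other tail, let $k\ge u_*$. Given $\mathcal G_{k-3}$, the interval $(k,k+1]$ contains a visited site with $\tau_n>t$ with probability at least $c/w$. There are two cases:

- If $h(k,t)\le h_*/2$, apply (7) to the first site deeper than $k$. The probability is at least $e^{-h_*/2}\ge1/w$.
- Otherwise $h_*/2<h(k,t)\le h_*$, and $h$ varies by at most $\kappa_*h_*\to0$ on the interval. By (13) and (15), the probability is $\langle N_I\rangle-\langle(N_I-1)_+\rangle\ge che^{-h}\ge c/w$.

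Using every fourth interval, we get $P[Y(t)>y]\le(1-c/w)^{\lfloor wy/4\rfloor}\le Ce^{-cy}$. All powers of $Y(t)$ are therefore uniformly integrable, and all moments converge.
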